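# A short proof of the boundary-layer expansion for the stationary chemotaxis–consumption problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Wang and Yang found two-term expansions of the profile, slope and thickness of the boundary layer of a nonlocal elliptic problem in a ball. We derive all three from one inequality, proved by one application of the maximum principle. The proof works in every smooth bounded domain. Monotonicity of the thickness in the radius follows from scaling and comparison, and holds for every diffusion rate in dimension $N\ge2$. In dimension one the original monotonicity statement fails at radii of order $\varepsilon^2$, and we prove the corrected statement.

## 1. Results

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain, and let $\varepsilon,m,b>0$. We study

$$
\varepsilon^2\Delta u=\frac{m\,ue^u}{\int_\Omega e^u}\quad\text{in }\Omega,\qquad u=b\quad\text{on }\partial\Omega. \tag{1}
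$$

Here $u$ is the oxygen concentration in a chemotaxis steady state, and $v=me^u/\int_\Omega e^u$ is the bacterial density. Problem (1) has a unique classical solution (Lemma 3).

Following [1], where $b$ is called $u_0$, put

$$
f(s)=se^s,\qquad F(s)=\int_0^sf=(s-1)e^s+1,
$$

$$
J=-\sqrt{2F(b)}+\int_0^b\sqrt{\frac{F(s)}2}\,ds,\qquad
J^*(c)=\int_c^b\frac1{F(s)}\int_0^s\sqrt{\frac{F(t)}{F(s)}}\,dt\,ds .
$$

Let $\Psi$ solve $\Psi'=-\sqrt{2mF(\Psi)}$ with $\Psi(0)=b$. Let $\alpha$ be the volume of the unit ball.

**Theorem 1.** Let $\Omega=B_R(0)$. For every $\varepsilon>0$ the solution has the form $u=\psi(|x|)$, with $\psi$ positive and strictly increasing. Fix $c\in(0,b)$, and let $W_\varepsilon(R)$ be the length of $\{r\in[0,R]:\psi(r)\ge c\}$. Thus $W_\varepsilon(R)=R-\psi^{-1}(c)$ whenever $\psi$ attains the value $c$.

**(i)** Fix $d_0\ge0$ and put $p=\Psi\big(d_0/\sqrt{\alpha R^N}\big)$. As $\varepsilon\to0$,
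$$
\psi(R-d_0\varepsilon)=p-\frac\varepsilon R\sqrt{\frac{F(p)}2}\left(d_0NJ-R^{N/2}\sqrt{\frac\alpha m}\,(N-1)J^*(p)+O(\varepsilon)\right).
$$

**(ii)** As $\varepsilon\to0$,
$$
\psi'(R)=\frac1{\varepsilon R^{N/2}}\sqrt{\frac{2mF(b)}\alpha}+\frac1R\left(N\sqrt{\frac{F(b)}2}\,J-(N-1)\int_0^b\sqrt{\frac{F(t)}{F(b)}}\,dt\right)+O(\varepsilon).
$$

**(iii)** For small $\varepsilon$ the value $c$ is attained, and
$$
W_\varepsilon(R)=\varepsilon\sqrt\alpha\,R^{N/2}\Psi^{-1}(c)+\frac{\varepsilon^2}2\alpha R^{N-1}\left(-\frac N{\sqrt m}\Psi^{-1}(c)J+\frac{N-1}mJ^*(c)+O(\varepsilon)\right).
$$
If $N\ge2$, both assertions hold uniformly for $R\in(0,R_0]$, for any $R_0>0$.

**(iv)** If $N\ge2$, then $W_\varepsilon$ is strictly increasing on $(0,\infty)$ for every $\varepsilon>0$.

**(v)** If $N=1$, there are constants $0<\varrho_1<\varrho_2<\varrho_3$, depending only on $b$ and $c$, such that for every $\varepsilon>0$:

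- the value $c$ is attained if and only if $mR/\varepsilon^2\ge\varrho_1$;
- $W_\varepsilon$ is strictly decreasing on the interval $\varrho_1\le mR/\varepsilon^2\le\varrho_2$;
- $W_\varepsilon$ is strictly increasing on the interval $mR/\varepsilon^2\ge\varrho_3$.

The main theorem of Lee, Wang and Yang [1, Theorem 2.4] consists of (i)–(iii), with $o(1)$ in place of $O(\varepsilon)$, and the assertion that $R-\psi^{-1}(c)$ is strictly increasing on $(0,R_0]$ for small $\varepsilon$. Part (iv) strengthens that assertion for $N\ge2$. Part (v) shows that it is false as stated for $N=1$, but holds on every interval $[R_1,\infty)$, $R_1>0$, for small $\varepsilon$. (The statement in [1] has a misplaced radical in the definition of $p$. We use the definition from its proof.)

We obtain (i)–(iii) from a statement for general domains, which takes no extra work. Write $\langle\cdot\rangle$ for the average over $\Omega$, and put $\ell=\varepsilon\sqrt{|\Omega|/m}$. Then (1) reads

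$$
\ell^2\langle e^u\rangle\,\Delta u=f(u)\quad\text{in }\Omega,\qquad u=b\quad\text{on }\partial\Omega. \tag{2}
$$

Define

$$
q=\sqrt{2F},\qquad G(s)=\int_0^sq,\qquad T(s)=\int_s^b\frac1q,\qquad K(s)=\int_s^b\frac G{q^3}=\tfrac12J^*(s),\qquad \beta=-\frac{J\,|\partial\Omega|}{2|\Omega|}.
$$

Let $U=T^{-1}$, so that $U'=-q(U)$ and $U(0)=b$.

The distance to $\partial\Omega$ is smooth near $\partial\Omega$ [8, §14.6]. Fix any $d\in C^\infty(\overline\Omega)$ that is positive in $\Omega$ and equals this distance near $\partial\Omega$, and put $\kappa=-\Delta d$. On $\partial\Omega$, $\kappa$ is the sum of the principal curvatures. Let $\nu$ be the outer unit normal.

**Theorem 2.** As $\ell\to0$, the solution of (2) satisfies

$$
u=U(t)+\ell\,q(U(t))\big[\beta t+\kappa K(U(t))\big]+O(\ell^2)\quad\text{on }\overline\Omega,\quad t=d/\ell, \tag{3}
$$

$$
\partial_\nu u=\frac{q(b)}\ell-\beta q(b)-\kappa\frac{G(b)}{q(b)}+O(\ell)\quad\text{on }\partial\Omega, \tag{4}
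$$

$$
d=\ell\,T(c)+\ell^2\big[\beta T(c)+\kappa K(c)\big]+O(\ell^3)\quad\text{on }\{u=c\},\quad 0<c<b. \tag{5}
$$

The constants depend only on $\Omega$, $d$ and $b$, and in (5) also on $c$.

### Previous proofs

The proof in [1] starts from decay and barrier estimates in Fermi coordinates. Five further lemmas and two propositions then establish gradient bounds, a Pohozaev-type identity for the nonlocal coefficient, and successive refinements of an integro-differential equation.

Lee, Moon, Wang and Yang [2] extended the expansions to general domains using Fermi coordinates. I know that paper only through its announced results.

The most recent treatment I know is by Lee, Moon and Yang [3]. They prove expansions of the type (3) and (4), with little-$o$ remainders, for a wider class of nonlocal equations with Robin conditions. They use an a priori exponential decay estimate, Fermi coordinates and two correctors, one for the curvature and one for the nonlocal term. They also expand the nonlocal average to a higher order than is needed here. Lyu and Lin [4] treat related Poisson–Boltzmann equations by blow-up and moving planes.

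### What is new

The coefficients in the expansions are known. The contributions here are the short proof and parts (iv) and (v).

We expand in the *unknown* length $\lambda=\ell\langle e^u\rangle^{1/2}$ instead of $\varepsilon$. The equation is then local, and one corrector $V$, given in closed form, suffices. The only estimate needed is

$$
\big|u-U(d/\lambda)-\lambda\kappa V(d/\lambda)\big|\le C\lambda^2\big(1-e^{-d/\lambda}\big).
$$

It describes the profile directly. Integrating it determines $\lambda$, dividing it by $d$ gives the slope, and inverting $U$ gives the thickness. We need no a priori decay or gradient estimate for $u$, no Pohozaev identity, no blow-up argument and no formula for the Laplacian in boundary coordinates.

In [1], monotonicity in $R$ is deduced by differentiating the expansion (iii), although no bound for the derivative of its remainder is given. Our proof of (iv) uses no expansion.

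Some ingredients are borrowed. Approximation by a profile plus correctors is classical for local equations [5, 6, 7]. Freezing the nonlocal coefficient is used for existence in [1], and for existence and uniqueness in [3]. The comparison argument in Lemma 3 adapts the second step of the uniqueness proof in [1]. No result of [1]–[7] is used below.

## 2. Existence and comparison

**Lemma 3.** For each $\ell>0$, problem (2) has a unique classical solution $u_\ell$. It is smooth on $\overline\Omega$ and satisfies $0<u_\ell\le b$. If $\ell_1\le\ell_2$, then $u_{\ell_1}\le u_{\ell_2}$.

*Proof.* Any solution satisfies a linear equation $\Delta u=a(x)u$ with $a>0$. Hence $0<u\le b$ by the strong maximum principle.

Let $u_1,u_2$ be solutions with parameters $\ell_1\le\ell_2$. Suppose $M=\max(u_1-u_2)>0$, attained at $x_0\in\Omega$. Then $\langle e^{u_1}\rangle\le e^M\langle e^{u_2}\rangle$, while $e^{u_1(x_0)}=e^Me^{u_2(x_0)}$. So at $x_0$,

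$$
\Delta u_1=\frac{u_1}{\ell_1^2}\,\frac{e^{u_1}}{\langle e^{u_1}\rangle}>\frac{u_2}{\ell_2^2}\,\frac{e^{u_2}}{\langle e^{u_2}\rangle}=\Delta u_2 ,
$$

which is impossible at a maximum of $u_1-u_2$. This proves comparison and uniqueness.

For existence, let $X=\{\zeta\in C(\overline\Omega):0\le\zeta\le b\}$. For $\zeta\in X$, the linear problem

$$
\ell^2\Delta u=\frac{e^\zeta}{\langle e^\zeta\rangle}\,u,\qquad u|_{\partial\Omega}=b,
$$

has a unique solution $S\zeta\in W^{2,N+1}(\Omega)$ [8, Theorem 9.15]. The maximum principle gives $S\zeta\in X$. Then $|\Delta S\zeta|\le be^b/\ell^2$, so $S(X)$ is bounded in $W^{2,N+1}$ and precompact in $C(\overline\Omega)$. This bound and uniqueness for the linear problem make $S$ continuous. Schauder's theorem gives a fixed point, which is smooth by elliptic regularity. ∎

## 3. The estimate

Call $g\in C^2[0,\infty)$ *decaying* if $g$, $g'$ and $g''$ are $O(e^{-t/2})$. For such $g$, as $\lambda\to0$,

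$$
\lambda^2\Delta\big[g(d/\lambda)\big]=g''(d/\lambda)-\lambda\kappa\,g'(d/\lambda)+O(\lambda^2)\quad\text{uniformly in }\Omega, \tag{6}
$$

$$
\int_\Omega g(d/\lambda)\,dx=\lambda|\partial\Omega|\int_0^\infty g+O(\lambda^2). \tag{7}
$$

To see this, fix a thin collar $\{d<s_0\}$ on which $d$ is the distance to the boundary. Outside it, $g(d/\lambda)$ and its first two derivatives are exponentially small. Inside it $|\nabla d|=1$, so (6) is the chain rule. Formula (7) follows by integrating over the surfaces $\{d=s\}$, which have area $|\partial\Omega|+O(s)$.

**The profile.** The function $q$ is increasing, and $s\le q(s)\le Cs$ on $[0,b]$. Hence $U$ is defined on $[0,\infty)$ and $0<U(t)\le be^{-t}$. Also $U''=q'(U)q(U)=f(U)$. So $U$ is decaying.

**The corrector.** Put

$$
P=q(U)=-U',\qquad k=K(U),\qquad V=Pk .
$$

Then $P''=f'(U)P$ and $P^2k'=G(U)$. Therefore

$$
P\big(V''-f'(U)V\big)=(P^2k')'=q(U)U'=PU'.
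$$

Since $k(0)=0$, we obtain

$$
V''=f'(U)V+U',\qquad V(0)=0,\qquad V'(0)=G(b)/q(b). \tag{8}
$$

From $G(s)\le sq(s)\le q(s)^2$ we get $0\le k'\le1$, and hence $0\le k\le t$. Thus $V$ and $V'$ are $O((1+t)e^{-t})$. By (8) so is $V''$, and $V$ is decaying.

**Lemma 4.** There are $C,\lambda_0>0$, depending only on $\Omega$, $d$ and $b$, with the following property. If $0<\lambda<\lambda_0$, and $u\ge0$ is a classical solution of $\lambda^2\Delta u=f(u)$ with $u=b$ on $\partial\Omega$, then

$$
\big|u-U(d/\lambda)-\lambda\kappa V(d/\lambda)\big|\le C\lambda^2\big(1-e^{-d/\lambda}\big)\quad\text{on }\overline\Omega. \tag{9}
$$

*Proof.* Let $z=U+\lambda\kappa V$, where the profiles are evaluated at $d/\lambda$. The product rule and (6) give $\lambda^2\Delta(\kappa V)=\kappa V''+O(\lambda)$. By (6), (8) and Taylor's formula,

$$
\begin{aligned}
\lambda^2\Delta z&=U''+\lambda\kappa(V''-U')+O(\lambda^2)\\
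&=f(U)+\lambda\kappa f'(U)V+O(\lambda^2)=f(z)+O(\lambda^2).
\end{aligned}
$$

So $w=u-z$ vanishes on $\partial\Omega$ and satisfies $|\mathcal Lw|\le C_1\lambda^2$, where

$$
\mathcal L=\lambda^2\Delta-a(x),\qquad a=\int_0^1f'(z+\theta w)\,d\theta .
$$

We have $u\ge0$, $z\ge-O(\lambda)$, and $f'\ge1$ on $[0,\infty)$. Hence $a\ge\frac12$ for small $\lambda$.

Let $\varphi=1-e^{-d/\lambda}\ge0$. By (6), for small $\lambda$,

$$
\mathcal L\varphi\le-e^{-d/\lambda}-\tfrac12\big(1-e^{-d/\lambda}\big)+O(\lambda)\le-\tfrac14 .
$$

The two functions $4C_1\lambda^2\varphi\pm w$ therefore vanish on $\partial\Omega$ and satisfy $\mathcal L(\cdot)\le0$. By the maximum principle they are nonnegative. ∎

## 4. Proof of Theorem 2

Let $u$ solve (2), and put $\lambda=\ell\langle e^u\rangle^{1/2}$. Then $\lambda^2\Delta u=f(u)$ and $\ell\le\lambda\le e^{b/2}\ell$. So (9) holds for small $\ell$.

**The value of $\lambda$.** By (9),

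$$
e^u-1=e^{U(d/\lambda)}-1+O\big(\lambda V(d/\lambda)\big)+O(\lambda^2).
$$

Since $e^s-1=f-F=qq'-\frac12q^2$, the substitution $s=U(t)$ gives

$$
\int_0^\infty(e^U-1)\,dt=\int_0^b\Big(q'-\frac q2\Big)\,ds=-J .
$$

Applying (7) to $e^U-1$ and to $V$, we get $\lambda^2/\ell^2=\langle e^u\rangle=1+2\beta\lambda+O(\lambda^2)$. In particular $\lambda=\ell+O(\ell^2)$, and substituting this back gives

$$
\lambda=\ell+\beta\ell^2+O(\ell^3). \tag{10}
$$

**The profile.** With $t=d/\ell$, we have $d/\lambda=\sigma t$, where $\sigma=1-\beta\ell+O(\ell^2)$. For decaying $g$, the first two derivatives of $\sigma\mapsto g(\sigma t)$ are bounded near $\sigma=1$, uniformly in $t\ge0$. Hence

$$
U(d/\lambda)=U(t)+\beta\ell t\,q(U(t))+O(\ell^2),\qquad V(d/\lambda)=V(t)+O(\ell).
$$

Inserting these in (9) gives (3).

**The slope.** The right side of (9) is at most $C\lambda d$. Divide (9) by $d$ and approach the boundary along a normal. By (8),

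$$
\partial_\nu u=\frac{q(b)}\lambda-\kappa\frac{G(b)}{q(b)}+O(\lambda).
$$

Since $1/\lambda=1/\ell-\beta+O(\ell)$, this is (4).

**The thickness.** At a point where $u=c$, (9) gives $U(d/\lambda)=c+O(\lambda)$. So $V(d/\lambda)=q(c)K(c)+O(\lambda)$, and (9) now gives

$$
U(d/\lambda)=c-\lambda\kappa\,q(c)K(c)+O(\lambda^2).
$$

Apply $T=U^{-1}$, which is smooth near $c$ with $T'(c)=-1/q(c)$. The result is

$$
d/\lambda=T(c)+\lambda\kappa K(c)+O(\lambda^2).
$$

With (10), this is (5). ∎

## 5. Proof of Theorem 1(i)–(iv)

By uniqueness, $u$ is invariant under orthogonal maps, so $u=\psi(|x|)$. It is positive by Lemma 3. Since $(r^{N-1}\psi')'>0$ for $r>0$ and $\psi'(0)=0$, it is strictly increasing.

Put $\mu=\sqrt{\alpha R^N/m}$. In $B_R$ we have

$$
\ell=\mu\varepsilon,\qquad \beta=-\frac{NJ}{2R},\qquad \kappa=\frac{N-1}{r}\ \text{ near }r=R .
$$

Also $U(t)=\Psi(t/\sqrt m)$, $T=\sqrt m\,\Psi^{-1}$, $K=J^*/2$ and $q/2=\sqrt{F/2}$.

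**(i)** At $r=R-d_0\varepsilon$ we have $t=d_0/\mu$, $U(t)=p$ and $\kappa=(N-1)/R+O(\varepsilon)$. So (3) reads

$$
\psi=p-\frac{\varepsilon\,q(p)}{2R}\big[d_0NJ-\mu(N-1)J^*(p)\big]+O(\varepsilon^2),
$$

which is (i).

**(ii)** Formula (4) reads

$$
\psi'(R)=\frac{q(b)}{\mu\varepsilon}+\frac{NJq(b)}{2R}-\frac{N-1}R\,\frac{G(b)}{q(b)}+O(\varepsilon),
$$

which is (ii).

**(iii)** The function $y\mapsto u(Ry)$ solves (2) in the unit ball, with $\ell$ replaced by

$$
h=\ell/R=\varepsilon\sqrt{\alpha/m}\;R^{N/2-1}.
$$

Let $\omega(h)>0$ be the length of the set of radii in $[0,1]$ at which this solution is at least $c$. Then

$$
W_\varepsilon(R)=R\,\omega(h). \tag{11}
$$

Apply Theorem 2 in the unit ball. By (3), the value at the centre tends to $0$ as $h\to0$, so $c$ is attained for small $h$. By (5), the level set lies at distance $O(h)$ from the boundary, where $\kappa=N-1+O(h)$. Hence

$$
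\omega(h)=hT(c)+\frac{h^2}2\big[-NJ\,T(c)+(N-1)J^*(c)+O(h)\big],
$$

with constants depending only on $N$, $b$ and $c$. Since $Rh=\mu\varepsilon$ and $Rh^2=\varepsilon^2\alpha R^{N-1}/m$, this is (iii). If $N\ge2$ and $R\le R_0$, then $h\le\varepsilon\sqrt{\alpha/m}\,R_0^{N/2-1}$, which gives the uniformity.

**(iv)** For $N\ge2$, $h$ is nondecreasing in $R$. By Lemma 3, $\omega$ is nondecreasing in $h$. Since $\omega>0$, the product (11) is strictly increasing in $R$. ∎

## 6. Dimension one: proof of Theorem 1(v)

Here $\lambda^2\psi''=f(\psi)$ and $\lambda^2=(2\varepsilon^2/m)\int_0^Re^\psi\,dr$. Put $E=F(\psi(0))\in(0,F(b))$ and $y=\lambda\psi'$. The first integral is $y^2/2=F(\psi)-E$. So $y$ increases from $0$ to $Y=\sqrt{2(F(b)-E)}$, and

$$
\psi=s(y,E):=F^{-1}(E+y^2/2),\qquad dr=\frac{\lambda\,dy}{f(s)} .
$$

Define

$$
I(E)=\int_0^Y\frac{dy}s,\qquad L(E)=\int_0^Y\frac{dy}{f(s)},\qquad \tau(E)=\int_c^b\frac{d\xi}{\sqrt{2(F(\xi)-E)}} ,
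$$

the last for $E\le F(c)$. Then $R=\lambda L$ and $\int_0^Re^\psi\,dr=\lambda I$, so $\lambda=2\varepsilon^2I/m$. The value $c$ is attained exactly when $E\le F(c)$, and in that case $W_\varepsilon=\lambda\tau$. Therefore

$$
\frac{mR}{\varepsilon^2}=2I(E)L(E),\qquad \frac{mW_\varepsilon}{\varepsilon^2}=2I(E)\tau(E).
$$

As $E$ increases, $Y$ decreases and $s$ increases. So the smooth functions $I$ and $L$ are strictly decreasing. They tend to $0$ as $E\uparrow F(b)$. They tend to $\infty$ as $E\downarrow0$, by monotone convergence, because $s(y,0)\le y$ and $f(s)\le e^bs$.

Thus $E\mapsto mR/\varepsilon^2$ is a decreasing bijection from $(0,F(b))$ onto $(0,\infty)$. Let $\varrho_1$ be its value at $F(c)$. It remains to find the sign of

$$
(\log I\tau)'=\frac{I'}I+\frac{\tau'}\tau,\qquad\text{where}\quad \tau'(E)=\int_c^b\big(2(F(\xi)-E)\big)^{-3/2}d\xi,
$$

near the two ends of $(0,F(c))$.

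*As $E\uparrow F(c)$.* The ratio $I'/I$ stays bounded. Since $F'(c)>0$, $\tau$ tends to the finite value $\tau(F(c))$, while $\tau'\to\infty$. So $I\tau$ is strictly increasing in $E$ near $F(c)$. Hence $W_\varepsilon$ is strictly decreasing in $R$ on some interval $\varrho_1\le mR/\varepsilon^2\le\varrho_2$.

*As $E\downarrow0$.* Now $\tau'/\tau$ stays bounded. Using $Y'<0$, $\partial_Es=1/f(s)$ and Hölder's inequality, we get

$$
-I'\ge\int_0^Y\frac{dy}{s^2f(s)}\ge e^{-b}\int_0^Y\frac{dy}{s^3}\ge\frac{e^{-b}I^3}{Y^2}.
$$

So $I'/I\to-\infty$, and $I\tau$ is strictly decreasing in $E$ near $0$. Hence $W_\varepsilon$ is strictly increasing in $R$ on some interval $mR/\varepsilon^2\ge\varrho_3$.

The functions $I$, $L$ and $\tau$ depend only on $b$ and $c$, so the same is true of $\varrho_1,\varrho_2,\varrho_3$. ∎

## 7. The other results of [1]

The general-domain statements of [1] follow as well.

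**The layer and its width** [1, Theorem 2.2 and Corollary 2.3]. By (3),

$$
u(x)=U\big(\operatorname{dist}(x,\partial\Omega)/\ell\big)+O(\varepsilon)\quad\text{uniformly on }\overline\Omega. \tag{12}
$$

Replacing $d$ by the distance costs only an exponentially small error. Suppose $\operatorname{dist}(x_\varepsilon,\partial\Omega)/\varepsilon$ tends to $0$, to a positive number, or to $\infty$. Then $u(x_\varepsilon)$ tends to $b$, to a number in $(0,b)$, or to $0$, respectively. Likewise, $u\to0$ uniformly on $\{\operatorname{dist}(\cdot,\partial\Omega)\ge\delta(\varepsilon)\}$ whenever $\varepsilon/\delta(\varepsilon)\to0$.

Let $\tilde u$ solve the local problem $\varepsilon^2\Delta\tilde u=(m/|\Omega|)f(\tilde u)$ with $\tilde u=b$ on $\partial\Omega$. It is positive by the maximum principle. Lemma 4 with $\lambda=\ell$ shows that it also satisfies (12). Hence $\|u-\tilde u\|_\infty=O(\varepsilon)$.

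**Existence, uniqueness and nondegeneracy** [1, Theorem 2.1]. The first two are in Lemma 3. For the third we repeat the short argument of [1]. The linearized steady-state system is

$$
\nabla\cdot\big(v\nabla(\dot v/v-\dot u)\big)=0,\qquad \varepsilon^2\Delta\dot u=v\dot u+u\dot v,\qquad \int_\Omega\dot v=0,
$$

with $\dot u=0$ and $\partial_\nu(\dot v/v-\dot u)=0$ on $\partial\Omega$. The first equation makes $\dot v/v-\dot u$ constant. So $\dot v=v(\dot u-A)$, where $A=m^{-1}\int_\Omega v\dot u$ is a weighted mean of $\dot u$. Then

$$
\varepsilon^2\Delta\dot u=v\dot u+uv(\dot u-A).
$$

The right side is positive at a positive maximum of $\dot u$ and negative at a negative minimum, both of which are impossible. Hence $\dot u=\dot v=0$.

## References

1. C.-C. Lee, Z.-A. Wang and W. Yang, *Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis*, Nonlinearity 33 (2020), 5111–5141; arXiv:1909.03633. Numbering and comments above refer to the arXiv version.
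2. C.-C. Lee, S.-H. Moon, Z.-A. Wang and W. Yang, *Geometry effects on the boundary-layer profiles of the Keller–Segel system*, Trans. Amer. Math. Soc. (2025).
3. C.-C. Lee, S.-H. Moon and W. Yang, *Refined boundary layer asymptotics for elliptic equations with multiplicative nonlocal effects*, arXiv:2604.05852 (2026).
4. J.-H. Lyu and T.-C. Lin, *Asymptotic analysis of boundary layer solutions to Poisson–Boltzmann type equations in general bounded smooth domains*, arXiv:2506.20953 (2025).
5. M. S. Berger and L. E. Fraenkel, *On the asymptotic solution of a nonlinear Dirichlet problem*, J. Math. Mech. 19 (1969/70), 553–585.
6. P. C. Fife, *Semilinear elliptic boundary value problems with small parameters*, Arch. Rational Mech. Anal. 52 (1973), 205–232.
7. C.-Y. Jung, E. Park and R. Temam, *Boundary layer analysis of nonlinear reaction-diffusion equations in a smooth domain*, Adv. Nonlinear Anal. 6 (2017), 277–300.
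8. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
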